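\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}

\newlist{parlist}{enumerate}{1}
\setlist[parlist]{label=(\arabic*),wide=0pt,topsep=0pt}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TFT}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Pu}{\mathrm{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fz}{\mathfrak{z}}

\title{Derived Block Spaces and Mapping Class Groups:\\
A Short Proof of the Descent Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
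Lentner, Mierach, Schweigert, and Sommerh\"auser have shown that the projective
mapping class group actions on the block spaces of a finite modular tensor
category extend to the corresponding $\Ext$-spaces. We give a short proof of
their theorem in its full generality. It places a projective resolution of the
unit object on two auxiliary boundary components instead of one, and compares
the two ways of closing one of them. Apart from properties of the ordinary block
spaces, the comparison needs only the isotopy extension theorem and the
comparison theorem for projective resolutions.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A modular tensor category~$\CC$, semisimple or not, determines projective
representations of the mapping class groups of surfaces. V.~Lyubashenko
constructed them in~\cite{L1} and~\cite{L2} on the block spaces
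$\Hom_\CC(X_n \ot \dots \ot X_1, L^{\ot g})$, where $g$ is the genus, the
objects~$X_i$ label the boundary components, and $L$ is the canonical coend.
Replacing $\Hom$ by $\Ext^m$ gives the derived block spaces. To make the mapping
class groups act on these, S.~Lentner, S.~N.~Mierach, C.~Schweigert, and
Y.~Sommerh\"auser cut one more hole into the surface and label it with a
projective resolution~$P$ of the unit object. The resulting complex computes the
derived block spaces, but the group that acts on it belongs to the surface with
the extra hole. Their main theorem says that the action on cohomology descends
to the mapping class group of the original surface
(cf.~\cite[Thm.~3.5]{LMSS}). The purpose of this article is to give a simpler
proof of this theorem.

The argument goes as follows. Suppose that a mapping class~$\psi$ becomes
trivial when the extra hole is closed. Then $\psi$ arises by dragging this hole
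around the surface. Cut a second hole, away from the track of the first, and
perform the same motion. This gives a mapping class~$\chi$ that turns
into~$\psi$ if we close the second hole, and into the identity if we close the
first. Now label both holes with~$P$. The two ways of closing a hole correspond
to the two augmentation maps $P \ot P \to P$. Since $P \ot P$ is again a
projective resolution of the unit object, these maps are homotopy equivalences
and are homotopic to each other. So $\psi$ and the identity act in the same way
on cohomology.

The proof in~\cite{LMSS} instead obtains generators for the group of all
such~$\psi$ from the capping sequence and the Birman sequence, reduces them to
three types by the change of coordinates principle, and finds a homotopy for
each type. For nonseparating curves, this requires cutting a handle, producing a
natural homotopy from projective objects in a category of right exact functors,
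and carrying it through a coend. None of these steps occurs here, and we use none
of the lemmas of~\cite{LMSS}. Of Lyubashenko's representations, we need only that
they are natural in the labels and that a hole labeled with the unit object can
be closed. The second property, the propagation of vacua, is well known
(cf.~\cite[Par.~2.2]{TUY}, \cite[Prop.~5.11]{BW}) and involves no homological
algebra. For completeness, we read it off from Lyubashenko's formulas. This is the
only purpose for which we list generators.

Several other routes to actions of this kind are known. C.~Schweigert and
L.~Woike construct a modular functor with values in chain complexes by proving
that certain categories of colored markings are contractible (cf.~\cite{SW}).
They obtain homotopy coherent actions, which is more than is claimed
in~\cite{LMSS} or here. For module categories of Hopf algebras, M.~Faitg recovers
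representations from~\cite{LMSS} by means of quantum moduli algebras
(cf.~\cite{Fa}). C.~Negron, building on work with A.~Czenky, obtains actions from
a derived three-dimensional field theory, whose markings he removes by a
localization (cf.~\cite{CN}, \cite[Cor.~17.13]{N}). A descent result for the
homology of a simplicial vector space is proved in~\cite[Thm.~8.6]{CA} by
combining the Birman sequence with the pushing of groups of marked points along a
loop.

The definition of the action and the formulation of the problem as one of descent
are taken from~\cite{LMSS}. The principle that deriving in several places gives
the same result as deriving in one place is central to~\cite{SW}, where it is
applied to cuts, and several auxiliary points also appear in~\cite{N}
and~\cite{CA}. Comparing two points by inserting the vacuum at both is a familiar
device for ordinary conformal blocks, and our use of $P \ot P$ is a relative of
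the Eckmann--Hilton argument for cup products (cf.~\cite{Su}). Our contribution is
the observation that two holes and one lift~$\chi$ suffice for the entire theorem.

Section~\ref{Sec:Map} constructs the lift~$\chi$. Section~\ref{Sec:Tens} states
Lyubashenko's result and checks the propagation of vacua. Section~\ref{Sec:Der}
contains the proof of the theorem. A reader who knows the propagation of vacua
needs only Lemma~\ref{Lift}, Lemma~\ref{Square}, and the proof of
Theorem~\ref{Desc}.

The base field~$K$ is algebraically closed and of any characteristic. Maps are
composed from right to left. Square brackets denote the mapping class of a
diffeomorphism, and also the class of a linear map or a natural transformation
modulo nonzero scalars. The symbol~$\simeq$ denotes homotopy of chain or cochain
maps.

\section{Mapping class groups} \label{Sec:Map}

\subsection{Surfaces and generators} \label{Surf}

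Let $\Sigma_g$ be a closed, connected, oriented smooth surface of genus
$g \ge 0$. We obtain~$\Sigma_{g,n}$ by removing $n \ge 0$ open disks that lie in a
row inside a fixed disk $E \subset \Sigma_g$, and we mark one point on each
boundary circle. The mapping class group~$\Gamma_{g,n}$ consists of the isotopy
classes of orientation-preserving diffeomorphisms that permute the marked points.
Recording this permutation gives a homomorphism $p\colon \Gamma_{g,n} \to S_n$. Its
kernel is the pure mapping class group~$\Pu\Gamma_{g,n}$, and we write
$\Gamma_{g,n}(k)$ for the subgroup of classes whose permutation fixes~$k$. As
usual, isotopies can be taken to be smooth, and diffeomorphisms and isotopies that
fix a marked point can be taken to be the identity near the corresponding circle
(cf.~\cite[Sec.~1.4 and Sec.~2.1]{FM}).

Lyubashenko's formulas refer to three families of mapping classes. We position
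the curves as in the pictures in~\cite[Par.~1.7 and Par.~2.5]{LMSS}.
\begin{enumerate}[label=(\alph*)]
\item
The framed braids, i.e., the classes supported in~$E$. They are the words in the
braidings~$\fb_{l,l+1}$ of neighboring holes and the Dehn twists~$\fd_l$ along the
boundary circles.

\item
The Lickorish twists, i.e., the Dehn twists along the meridians
$\alpha_1,\dots,\alpha_g$, the longitudes $\beta_1,\dots,\beta_g$, and the curves
$\mu_1,\dots,\mu_{g-1}$ that join neighboring handles. These curves avoid~$E$.

\item
For $g,n \ge 1$, the Dehn twists $\fz_0,\dots,\fz_n$ along curves
$\zeta_0 = \alpha_g, \zeta_1,\dots,\zeta_n$ that are parallel in~$\Sigma_g$, where
the $l$th hole lies between~$\zeta_{l-1}$ and~$\zeta_l$.
\end{enumerate}
The group $\Pu\Gamma_{g,n}$ is generated by the pure framed braids together with,
if $g \ge 1$, the Lickorish twists and $\fz_1,\dots,\fz_{n-1}$
(cf.~\cite[Par.~4.4.4 and Chap.~9]{FM}). Framed braids realize every permutation,
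so we get generators of~$\Gamma_{g,n}(k)$ by adding the framed braids whose
permutation fixes~$k$.

\subsection{The capping homomorphisms} \label{Cap}

If we glue the $k$th disk back in and slide the other holes along their row, we
turn $\Sigma_{g,n}$ into~$\Sigma_{g,n-1}$. Extending diffeomorphisms by the
identity on this disk defines a homomorphism
\[D_k \colon \Gamma_{g,n}(k) \to \Gamma_{g,n-1}.\]
It is surjective, because any two orientation-preserving embeddings of a disk into
the interior of a connected surface differ by an ambient isotopy supported in the
interior (cf.~\cite[Chap.~8, Thm.~3.1]{H}). Its kernel consists of pure mapping
classes.

The homomorphism~$D_k$ deletes the $k$th strand of a framed braid and sends each
Lickorish twist to the twist of the same name. Since $\zeta_{k-1}$ and~$\zeta_k$
become isotopic, we have for $n \ge 2$
\begin{equation} \label{CapZ}
D_k(\fz_l) = \fz_l \quad \text{if } l < k, \qquad \qquad
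D_k(\fz_l) = \fz_{l-1} \quad \text{if } l \ge k.
\end{equation}

\subsection{Two additional boundary components} \label{Two}

We use the isotopy extension theorem in the following form
(cf.~\cite[Chap.~8, Thm.~1.3]{H}): If $A$ is a closed disk in a surface~$M$
without boundary, then every smooth isotopy of embeddings $A \to M$ that starts at
the inclusion extends to a compactly supported isotopy of~$M$ that starts at the
identity.

\begin{Lemma} \label{Lift}
If $[\psi] \in \Gamma_{g,n+1}(n+1)$ satisfies $D_{n+1}([\psi]) = 1$, there is
$[\chi] \in \Pu\Gamma_{g,n+2}$ with
\[D_{n+2}([\chi]) = [\psi] \qquad \text{and} \qquad D_{n+1}([\chi]) = 1.\]
\end{Lemma}
\begin{proof}
Let $A$ and~$B$ be the closed disks that fill the holes $n+1$ and~$n+2$, and put
$\Sigma = \Sigma_{g,n+2} \cup A \cup B$. We view~$\psi$ as a diffeomorphism
of~$\Sigma$ that is the identity on $A \cup \partial\Sigma$. By hypothesis, there is
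a smooth isotopy~$\psi_t$ of~$\Sigma$, fixing $\partial\Sigma$ pointwise, with
$\psi_0 = \id$ and $\psi_1 = \psi$.
\begin{parlist}
\item
We first arrange that $\psi_t(A)$ never meets~$B$. Choose an interior point~$a$
of~$A$. The smooth curve $t \mapsto \psi_t(a)$ has measure zero, so it misses some
interior point~$b$ of~$B$. By compactness of~$[0,1]$, there are neighborhoods~$U$
of~$a$ and~$V$ of~$b$ with $\psi_t(U) \cap V = \emptyset$ for all~$t$. Let
$\kappa_s$ be an isotopy with $\kappa_0 = \id$, supported near $A \cup B$, that
shrinks each of the two disks into itself until $\kappa_1(A) \subset U$ and
$\kappa_1(B) \subset V$. Every $\kappa_s^{-1} \psi \kappa_s$ is the identity
on~$A$, so $\kappa_1^{-1} \psi \kappa_1$ still represents~$[\psi]$. After replacing
$\psi_t$ by $\kappa_1^{-1} \psi_t \kappa_1$, we have
$\psi_t(A) \cap B = \emptyset$ for all~$t$.

\item
Apply the isotopy extension theorem to $\psi_t|_A$ in
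$M = \Sigma \setminus (B \cup \partial\Sigma)$. We obtain an isotopy~$\chi_t$
of~$\Sigma$ with $\chi_0 = \id$ that agrees with~$\psi_t$ on~$A$ and is the identity
on $B \cup \partial\Sigma$. Then $\chi = \chi_1$ is the identity on
$A \cup B \cup \partial\Sigma$ and so defines a class in~$\Pu\Gamma_{g,n+2}$. The
isotopy~$\chi_t$ fixes~$B$ pointwise, which shows that $D_{n+1}([\chi]) = 1$. The
isotopy $\psi_t^{-1} \chi_t$ from the identity to $\psi^{-1}\chi$ fixes~$A$
pointwise, which shows that $D_{n+2}([\chi]) = [\psi]$.
\qedhere
\end{parlist}
\end{proof}

\section{Tensor categories} \label{Sec:Tens}

\subsection{The block spaces} \label{Block}

Let $\CC$ be a modular category over~$K$, i.e., a finite ribbon tensor category in
which every transparent object is a direct sum of copies of the unit
object~$\one$. Semisimplicity is not assumed. As in~\cite{LMSS}, we take~$\CC$ to
be strict. We write $c$ for the braiding, $\theta$ for the twist, and $Y^*$
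and~${}^*Y$ for the left and the right dual of~$Y$. The morphisms $c_{\one,Y}$,
$c_{Y,\one}$, and~$\theta_\one$ are identities
(cf.~\cite[Prop.~XIII.1.2 and Lem.~XIV.3.3]{Ka}). The tensor product is exact in
each variable, and a tensor product with a projective factor is projective
(cf.~\cite[Prop.~4.2.1 and Prop.~4.2.12]{EGNO}).

Let $L = \int^Y Y^* \ot Y$ be the coend, with structure morphisms
$\iota_Y \colon Y^* \ot Y \to L$. The block space of~$\Sigma_{g,n}$ with labels
$X_1,\dots,X_n$ is
\[\TFT(\Sigma_{g,n}^{X_1,\dots,X_n}) = \Hom_\CC(X_n \ot \dots \ot X_1, L^{\ot g}).\]
It is a contravariant functor of each label. For $g \ge 1$, the duality adjunction
followed by postcomposition with $\id \ot \iota_Y$ gives maps
\[j_Y \colon \Hom_\CC(X_n \ot \dots \ot X_1 \ot {}^*Y,\, L^{\ot (g-1)} \ot Y^*)
\to \TFT(\Sigma_{g,n}^{X_1,\dots,X_n}).\]
If $n \ge 1$, a natural endomorphism of the block functor is determined by its
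composites with the maps~$j_Y$. Indeed, if $X_1$ is projective, their images span
the block space, because the images of the~$\iota_Y$ sum to~$L$. In general, an
epimorphism from a projective object onto~$X_1$ embeds the block space into one of
this kind.

\subsection{Mapping class group representations} \label{Rep}

The representations that are to be extended come from the following result
(cf.~\cite[Sec.~4]{L1}, \cite[Sec.~8]{L2}). We state it in the conventions
of~\cite[Par.~2.6]{LMSS}, where it is likewise the point of departure.

\begin{Theorem}[Lyubashenko] \label{Lyu}
Every $[\psi] \in \Gamma_{g,n}$ determines, up to one nonzero scalar, a family of
isomorphisms
\[\TFT(\psi) \colon \TFT(\Sigma_{g,n}^{X_1,\dots,X_n}) \to
\TFT(\Sigma_{g,n}^{X_{\tau(1)},\dots,X_{\tau(n)}}), \qquad \tau = p([\psi])^{-1},\]
that is natural in all labels. We have
$[\TFT(\phi\psi)] = [\TFT(\phi) \circ \TFT(\psi)]$, and the classes from
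Paragraph~\ref{Surf} act as follows:
\begin{enumerate}[label=(\alph*)]
\item
$\fb_{l,l+1}$ and~$\fd_l$ act by precomposition with $c_{X_l,X_{l+1}}$
and~$\theta_{X_l}$, respectively, tensored with identities.

\item
Each Lickorish twist acts by postcomposition with an automorphism of~$L^{\ot g}$
that depends neither on~$n$ nor on the labels.

\item
For $g,n \ge 1$ and $0 \le l \le n$, we have
\[\TFT(\fz_l)(j_Y(f)) = j_Y\bigl(f \circ (\id_{X_n \ot \dots \ot X_{l+1}} \ot
\theta_{X_l \ot \dots \ot X_1 \ot {}^*Y})\bigr).\]
\end{enumerate}
\end{Theorem}

Formula~(c) is Lyubashenko's rule that the Dehn twist belonging to an edge of a
net acts by the twist of the object on that edge
(cf.~\cite[Par.~8.1, No.~(x), p.~374]{L2}). The curves $\zeta_0,\dots,\zeta_n$
belong to consecutive edges, called $A_g, Z_1,\dots,Z_{n-1}, Y_g$
in~\cite[Par.~2.5]{LMSS}. If we denote their objects by
$Z_0 = {}^*Y, Z_1,\dots,Z_n$, the vertex at the $l$th hole carries a morphism
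$X_l \ot Z_{l-1} \to Z_l$. Passing to the block space composes these morphisms, and
the naturality of~$\theta$ then turns $\theta_{Z_l}$ into
$\theta_{X_l \ot \dots \ot X_1 \ot {}^*Y}$.

\subsection{Propagation of vacua} \label{Vac}

If $X_k = \one$, the block space of~$\Sigma_{g,n}$ is equal to the block space
of~$\Sigma_{g,n-1}$ with the remaining labels. The two actions on it agree as well:

\begin{Lemma} \label{Vacuum}
For $[\chi] \in \Gamma_{g,n}(k)$ and $[\phi] = D_k([\chi])$, the natural
transformation obtained from~$\TFT(\chi)$ by setting $X_k = \one$ is a nonzero
scalar multiple of~$\TFT(\phi)$.
\end{Lemma}
\begin{proof}
Both sides are compatible with composition up to scalars, so it suffices to
consider the generators from Paragraph~\ref{Surf}. In a framed braid, the letters
that involve the strand labeled~$\one$ act by $c_{\one,X_i}$, $c_{X_i,\one}$,
$\theta_\one$, or their inverses. These are identities, so the strand can be
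deleted. For the Lickorish twists, the claim is contained in~(b). The generators
$\fz_1,\dots,\fz_{n-1}$ occur only if $n \ge 2$. Omitting the factor $X_k = \one$
from formula~(c) for~$\fz_l$ gives formula~(c) for the twist~$D_k(\fz_l)$ described
in~\eqref{CapZ}. As $n-1 \ge 1$, this formula determines the natural transformation
by Paragraph~\ref{Block}.
\end{proof}

\section{Derived functors} \label{Sec:Der}

\subsection{Projective resolutions} \label{Res}

Fix a projective resolution~$P$ of the unit object,
\[\one \xleftarrow{\;\xi\;} P_0 \xleftarrow{\;d\;} P_1 \xleftarrow{\;d\;} P_2
\xleftarrow{\;d\;} \cdots,\]
and view~$\xi$ as a chain map $P \to \one$ that vanishes in positive degrees. The
complex $P \ot P$ has the terms $\bigoplus_{i+j=m} P_i \ot P_j$ and the
differential $d \ot \id + (-1)^i \id \ot\, d$. The comparison theorem
(cf.~\cite[Thm.~6.16]{Ro}) says that a morphism lifts to a chain map between given
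projective resolutions of its source and target, uniquely up to homotopy. In
particular, every lift of an identity is a homotopy equivalence.

\begin{Lemma} \label{Square}
The chain maps $\xi \ot \id_P$ and $\id_P \ot\, \xi$ from $P \ot P$ to~$P$ are
homotopy equivalences, and they are homotopic to each other.
\end{Lemma}
\begin{proof}
The terms of $P \ot P$ are projective. By exactness of the tensor product,
$P_i \ot P$ is a resolution of~$P_i$ for each~$i$. As the double complex lies in
the first quadrant, $\id_P \ot\, \xi$ is therefore a quasi-isomorphism. So
$P \ot P$ is a projective resolution of~$\one$ with augmentation $\xi \ot \xi$. Both
maps lift~$\id_\one$, and the comparison theorem applies.
\end{proof}

\subsection{Derived block spaces} \label{DerBl}

We recall the construction from~\cite[Par.~3.2]{LMSS}. Put
$X = X_n \ot \dots \ot X_1$, which means $X = \one$ if $n = 0$. Since $P \ot X$ is a
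projective resolution of~$X$, the cochain complex~$C$ with
\[C^m = \TFT(\Sigma_{g,n+1}^{X_1,\dots,X_n,P_m}) = \Hom_\CC(P_m \ot X, L^{\ot g})\]
has as its cohomology the derived block spaces
\[\TFT^m(\Sigma_{g,n}^{X_1,\dots,X_n}) = \Ext^m(X_n \ot \dots \ot X_1, L^{\ot g}).\]
For $[\psi] \in \Gamma_{g,n+1}(n+1)$, naturality in the last label makes
$\TFT(\psi)$ a cochain map from~$C$ to the corresponding complex for the permuted
labels. The induced map in cohomology is denoted by~$\TFT^m(\psi)$. We can now
prove~\cite[Thm.~3.5]{LMSS}.

\begin{Theorem} \label{Desc}
If $[\psi], [\psi'] \in \Gamma_{g,n+1}(n+1)$ have the same image under~$D_{n+1}$,
then
\[[\TFT^m(\psi)] = [\TFT^m(\psi')] \qquad \text{for all } m \ge 0.\]
More precisely, $\TFT(\psi) \simeq \lambda\, \TFT(\psi')$ for a nonzero
scalar~$\lambda$ that is independent of the labels.
\end{Theorem}
\begin{proof}
By passing to $\psi'^{-1}\psi$, we can assume that $\psi' = \id$ and
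$D_{n+1}([\psi]) = 1$. Choose $[\chi] \in \Pu\Gamma_{g,n+2}$ as in Lemma~\ref{Lift}.
\begin{parlist}
\item
The complex $\tilde{C} = \Hom_\CC(P \ot P \ot X, L^{\ot g})$ has the terms
\[\tilde{C}^m = \bigoplus_{i+j=m} \TFT(\Sigma_{g,n+2}^{X_1,\dots,X_n,P_j,P_i}).\]
By naturality in the last two labels, $\TFT(\chi)$ is a cochain endomorphism
of~$\tilde{C}$. Define $u, v \colon C \to \tilde{C}$ by
\[u(f) = f \circ (\xi \ot \id_P \ot \id_X) \qquad \text{and} \qquad
v(f) = f \circ (\id_P \ot\, \xi \ot \id_X).\]
By Lemma~\ref{Square}, $u$ is a homotopy equivalence and $u \simeq v$.

\item
The space~$C^m$ is a block space of~$\Sigma_{g,n+2}$ in two ways:
\[\TFT(\Sigma_{g,n+2}^{X_1,\dots,X_n,P_m,\one}) = C^m
= \TFT(\Sigma_{g,n+2}^{X_1,\dots,X_n,\one,P_m}).\]
We apply Lemma~\ref{Vacuum} to both. Since $D_{n+2}([\chi]) = [\psi]$, we can
rescale~$\TFT(\chi)$ so that it acts on the left-hand space as~$\TFT(\psi)$. Since
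$D_{n+1}([\chi]) = 1$, it then acts on the right-hand space as a nonzero
scalar~$\lambda$. These are identities of natural transformations, so neither
scalar depends on~$m$ or on the labels. Now $u$ is induced by
$\xi \colon P_0 \to \one$ at the hole~$n+2$ of the left-hand space, and $v$ is
induced by~$\xi$ at the hole~$n+1$ of the right-hand space. By naturality
of~$\TFT(\chi)$, the diagram
\begin{center}
\begin{tikzcd}[column sep=large]
C \arrow[r, "u"] \arrow[d, "\TFT(\psi)"'] &
\tilde{C} \arrow[d, "\TFT(\chi)"] &
C \arrow[l, "v"'] \arrow[d, "\lambda \id"] \\
C \arrow[r, "u"'] & \tilde{C} & C \arrow[l, "v"]
\end{tikzcd}
\end{center}
commutes.

\item
Consequently,
\[u \circ \TFT(\psi) = \TFT(\chi) \circ u \simeq \TFT(\chi) \circ v
= \lambda v \simeq \lambda u.\]
Composing with a homotopy inverse of~$u$ gives $\TFT(\psi) \simeq \lambda \id$.
\qedhere
\end{parlist}
\end{proof}

The actions asserted in~\cite[Cor.~3.6 and Cor.~3.7]{LMSS} follow:

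\begin{Cor} \label{Action}
For all $g, n, m \ge 0$, the group~$\Gamma_{g,n}$ acts projectively on
\[\bigoplus_{\tau \in S_n} \TFT^m(\Sigma_{g,n}^{X_{\tau(1)},\dots,X_{\tau(n)}}).\]
The single space $\Ext^m(X_n \ot \dots \ot X_1, L^{\ot g})$ carries a projective
action of~$\Pu\Gamma_{g,n}$, and of all of~$\Gamma_{g,n}$ if the labels are equal.
For $m = 0$, these are Lyubashenko's actions.
\end{Cor}
\begin{proof}
Given $[\phi] \in \Gamma_{g,n}$, choose a preimage~$[\psi]$ under the
surjection~$D_{n+1}$ and let $[\phi]$ act by~$\TFT^m(\psi)$. By Theorem~\ref{Desc},
another preimage changes this map by a scalar, which is the same on all summands.
The assignment is multiplicative up to scalars, since a product of preimages is a
preimage of the product. It preserves a single derived block space whenever the
permutation leaves the list of labels unchanged. Finally, precomposition with
$\xi \ot \id_X$ identifies
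$\Hom_\CC(X, L^{\ot g}) = \TFT(\Sigma_{g,n+1}^{X_1,\dots,X_n,\one})$ with~$H^0(C)$.
By naturality, $\TFT^0(\psi)$ then corresponds to~$\TFT(\psi)$ at $X_{n+1} = \one$,
which is a scalar multiple of~$\TFT(\phi)$ by Lemma~\ref{Vacuum}.
\end{proof}

The maps~$\TFT^m(\psi)$ are by definition those of~\cite{LMSS}. The comparison with
Hochschild cohomology for the torus in~\cite[Par.~3.4]{LMSS} therefore applies to
the actions in Corollary~\ref{Action} without change.

\subsection{The case of a nonseparating curve} \label{Nonsep}

As an illustration, consider the case that takes the most work in the original
proof (cf.~\cite[Lem.~3.4]{LMSS}). There, two copies $\alpha'$ and~$\alpha''$ of a
nonseparating curve bound an annulus that contains the hole~$n+1$, and $\psi$ is the
quotient $\fd_{\alpha'} \fd_{\alpha''}^{-1}$ of their Dehn twists. With the
hole~$n+2$ outside the annulus, the same expression defines~$\chi$. Closing the
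hole~$n+2$ gives back~$\psi$. Closing the hole~$n+1$ makes the two curves isotopic,
so that the twists cancel. By the proof of Theorem~\ref{Desc}, these two facts
already imply that $\fd_{\alpha'}$ and~$\fd_{\alpha''}$ act in the same way on the
derived block spaces, up to a scalar.

\end{document}
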